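\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HA}{\mathcal{H}_A}
\newcommand{\HB}{\mathcal{H}_B}

\begin{document}

\title{On Bounded Choi-Jamiolkowski Forms:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Holevo's two main results on the Choi-Jamiolkowski
(CJ) form in infinite dimensions. In Sec.~3 we show, without measure theory,
that a channel is entanglement-breaking if and only if its form is given by
a bounded separable operator; the integral formula for this operator follows
from bounded convergence. In Sec.~4 we show, without any normal form, that
the CJ form of a Bosonic Gaussian channel is bounded if and only if the noise
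matrix is nondegenerate, and that otherwise it is not even closable. In
Sec.~5 we recover the explicit expressions for the Gaussian CJ operator and
its norm.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proofs in Holevo's work \cite{H}
on the Choi-Jamiolkowski (CJ) correspondence \cite{jam,choi}. There the Choi
matrix of an infinite-dimensional channel is replaced by a sesquilinear form,
whose definition we recall in Sec.~2. The two main results of \cite{H} concern
the boundedness of this form, and we prove both in full.

The first (\cite[Proposition 1]{H}, a rigorous version of
\cite[Theorem 4]{oppsw}) identifies entanglement-breaking channels with
bounded separable operators. In \cite{H} both implications go through the
integral representations of \cite{hsw}, which depend on a compactness
criterion for measures on the state space; an operator integral also has to be
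constructed beforehand. In Sec.~3 we need none of this. We approximate a
corner of the Choi matrix by a finite sum of products, and restore the
normalization by adding one more term. Finite corners are also used by
Kuramochi \cite{kur}, who continues with barycentric measures, a Radon-Nikodym
theorem and compactness, and by Kian and Kittaneh \cite{kk} for cones of maps,
where there is no normalization to keep. For approximation by finite sums in
the operator algebra setting see St{\o}rmer \cite{st}. Our converse uses the
familiar device of conjugating by an operator on the reference system, cf.\
\cite{hsr,H,sh,hks}.

The second result (\cite[Proposition 3]{H}) is the criterion for Gaussian
channels. It is derived in \cite{H} from a generalized Williamson lemma, an
extension to a larger symplectic space, and a tensor factorization of the form
into four types. In Sec.~4 one change of variable replaces these steps: a null
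vector of the noise matrix produces unitaries which fix the form and tend
weakly to zero. Sec.~5, which is not needed for either main result, treats the
explicit formulas of \cite[Proposition 2]{H}.

\section{CJ forms}

All Hilbert spaces are separable, and a \textit{state} is a density operator.
A \textit{channel} is a linear map $\Phi$ from the trace class of $\HA$ to
that of $\HB$ which sends states to states (hence is bounded) and is
completely positive, that is,
$\sum_{jk}\langle b_j|\Phi(|a_j\rangle\langle a_k|)|b_k\rangle\geq0$ for all
finite families $a_j\in\HA$, $b_j\in\HB$. We fix an orthonormal basis
$\{|i\rangle\}$ of $\HA$; the bar and $^\top$ denote complex conjugation and
transposition in this basis. Let $\mathcal D\subseteq\HB\otimes\HA$ be the
linear span of the product vectors.

\begin{definition}
The CJ form of $\Phi$ is the sesquilinear form on $\mathcal D$ with
\begin{equation}\label{form}
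\Omega_\Phi(b\otimes a;b'\otimes a')
=\langle b|\Phi(|\bar a\rangle\langle\bar a'|)|b'\rangle .
\end{equation}
\end{definition}

The right side is antilinear in $a,b$ and linear in $a',b'$, so the form is
well defined. Complete positivity says that it is positive semidefinite.
Preservation of the trace gives, for an orthonormal basis $\{e_k\}$ of $\HB$,
\begin{equation}\label{partial}
\sum_k\Omega_\Phi(e_k\otimes a;e_k\otimes a)=\|a\|^2,\qquad a\in\HA ,
\end{equation}
which we abbreviate to $\Tr_B\Omega_\Phi=I$. A bounded form is identified with
its operator.

Conversely, \textit{every bounded $\Omega\geq0$ with $\Tr_B\Omega=I$ is the CJ
form of a channel}. Indeed, define $\Phi$ by
$\langle b|\Phi(\rho)|b'\rangle=\Tr\Omega(|b'\rangle\langle b|\otimes\rho^\top)$.
Then (\ref{form}) holds with $\Omega$ on the left, so the complete positivity
inequality holds. If $\rho$ is a state, then $\Phi(\rho)\geq0$, and
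(\ref{partial}), applied to the eigenvectors of $\rho^\top$, gives
$\Tr\Phi(\rho)=1$.

Every vector of $\HA\otimes\HA$ can be written as
$|T\rangle=\sum_i|i\rangle\otimes T|i\rangle$ with a Hilbert-Schmidt operator
$T$, and $\langle T|T\rangle=\Tr TT^*$. Since
$(I\otimes\langle a|)|T\rangle=\overline{T^*a}$, formula (\ref{form}) gives
\begin{equation}\label{filter}
\langle u|(\Phi\otimes\Id)(|T\rangle\langle T|)|v\rangle
=\Omega_\Phi\big((I\otimes T^*)u;(I\otimes T^*)v\big)
\end{equation}
for product vectors $u,v$, and hence for all $u,v\in\mathcal D$.

\section{Separable operators and entanglement breaking}

A state is \textit{separable} if it is a trace-norm limit of finite mixtures
of product states. A channel $\Phi$ is \textit{entanglement-breaking} if
$\Phi\otimes\Id$ sends every state on $\HA\otimes\HA$ to a separable state.
We use the standard fact \cite{da} that if a sequence of states converges to a
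state weakly (i.e.\ in the weak operator topology), then it converges in trace
norm.

\begin{definition}
Call a finite sum $\sum_\alpha\rho_\alpha\otimes M_\alpha$ elementary if the
$\rho_\alpha$ are states on $\HB$, $M_\alpha\geq0$ and $\sum_\alpha M_\alpha=I$.
The set $\mathfrak C_{BA}$ of separable operators consists of those $\Omega$
in the weak closure of the elementary operators which satisfy $\Tr_B\Omega=I$.
\end{definition}

As observed in \cite{H}, an elementary operator lies between $0$ and $I$,
because $\rho_\alpha\leq I$. The same is then true of every separable operator.

\begin{lemma}\label{limit}
If $Y_n$ are elementary and $\langle u|Y_n|v\rangle\to\Omega_\Phi(u;v)$ for all
product vectors $u,v$, then $\Omega_\Phi\in\mathfrak C_{BA}$ and
$Y_n\to\Omega_\Phi$ weakly.
\end{lemma}

\textit{Proof.} The convergence extends to $\mathcal D$ by linearity. As
$0\leq Y_n\leq I$ and $\mathcal D$ is dense, the limit form is bounded and is
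the weak limit of $Y_n$. It satisfies (\ref{partial}). $\square$

\medskip
Let $M$ be a probability operator-valued measure in $\HA$ on a measurable
space $\mathcal X$. For a simple state-valued function
$r=\sum_\alpha\rho_\alpha1_{E_\alpha}$, where $\{E_\alpha\}$ is a finite
measurable partition of $\mathcal X$, put
$\int r(x)\otimes\bar M(dx)=\sum_\alpha\rho_\alpha\otimes\bar M(E_\alpha)$.
For a state-valued function $\rho_B(x)$ with measurable matrix elements, the
integral is, as in \cite{H}, the weak limit of the integrals of simple
functions $r_n$ with $\|r_n(x)-\rho_B(x)\|_1\to0$ for $M$-almost all $x$. That
this definition makes sense is part of (iii) below.

\begin{proposition}\label{eb}
(i) If $\Phi$ is entanglement-breaking, then $\Omega_\Phi$ is bounded and
belongs to $\mathfrak C_{BA}$.

(ii) Every $\Omega\in\mathfrak C_{BA}$ is the CJ form of an
entanglement-breaking channel.

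(iii) If $\Phi(\rho)=\int_{\mathcal X}\rho_B(x)\Tr[\rho M(dx)]$, then the
following integral exists, does not depend on the choice of $r_n$, and
\[
\Omega_\Phi=\int_{\mathcal X}\rho_B(x)\otimes\bar M(dx)\in\mathfrak C_{BA}.
\]
\end{proposition}

\textit{Proof.} (i) Let $P_n$ project onto the span of the $|i\rangle$ with
$i\leq n$, and put
\[
\Omega_n=(\Phi\otimes\Id)(|P_n\rangle\langle P_n|)
=\sum_{i,j\leq n}\Phi(|i\rangle\langle j|)\otimes|i\rangle\langle j| .
\]
Then $\Tr_B\Omega_n=P_n$. By (\ref{filter}), (\ref{form}) and the continuity
of $\Phi$, we have $\langle u|\Omega_n|v\rangle\to\Omega_\Phi(u;v)$ for product
vectors $u,v$. By hypothesis $\Omega_n$ is a positive multiple of a separable
state. So there is a finite sum $X_n=\sum_\alpha\rho_\alpha\otimes M_\alpha$,
with states $\rho_\alpha$ and $M_\alpha\geq0$, such that
\[
\left\|X_n-\left(1-\tfrac1n\right)\Omega_n\right\|_1\leq\tfrac1n .
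\]
Taking partial traces, we see that $S_n=\sum_\alpha M_\alpha$ is within
$\frac1n$ of $(1-\frac1n)P_n$ in norm. Hence $S_n\leq I$, and $S_n\to I$
strongly. For a fixed state $\tau$ on $\HB$, the operators
\[
Y_n=X_n+\tau\otimes(I-S_n)
\]
are therefore elementary, and $Y_n-\Omega_n\to0$ strongly. Lemma~\ref{limit}
applies.

(ii) By Sec.~2, $\Omega=\Omega_\Phi$ for a channel $\Phi$. The weak topology is
metrizable on the unit ball, so $\Omega$ is the weak limit of a sequence of
elementary operators $Y_n=\sum_\alpha\rho_\alpha\otimes M_\alpha$. For a unit
vector $|T\rangle$, the operators
\[
(I\otimes T)Y_n(I\otimes T^*)=\sum_\alpha\rho_\alpha\otimes TM_\alpha T^*
\]
are finite mixtures of product states. They converge weakly to
$(I\otimes T)\Omega(I\otimes T^*)$, which by (\ref{filter}) is the state
$(\Phi\otimes\Id)(|T\rangle\langle T|)$. Thus they converge in trace norm, and
this state is separable. Mixed inputs follow by spectral decomposition, since
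the separable states form a closed convex set.

(iii) Approximating sequences exist: take a dense sequence of states $\tau_k$,
and let $r_n(x)$ be the first of $\tau_1,\dots,\tau_n$ nearest to $\rho_B(x)$.
This is measurable, because $\|\rho_B(x)-\tau_k\|_1$ is the supremum of
$|\Tr(\rho_B(x)-\tau_k)Q|$ over a countable set of finite rank contractions
$Q$. For any approximating sequence, the operators
$Y_n=\int r_n(x)\otimes\bar M(dx)$ are elementary, and
\[
\langle b\otimes a|Y_n|b'\otimes a'\rangle
=\int\langle b|r_n(x)|b'\rangle\,\langle\bar a'|M(dx)|\bar a\rangle .
\]
By bounded convergence this tends to the same integral with $\rho_B$ in place
of $r_n$, which is $\Omega_\Phi(b\otimes a;b'\otimes a')$. Lemma~\ref{limit}
applies again. $\square$

\section{Bosonic Gaussian channels}

Let $W_B(z)=\exp(iR_Bz)$, $z\in\mathbb R^{2s}$, be an irreducible Weyl system
in $\HB$, where $R_B$ is the row of canonical observables. Thus
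$W_B(z)W_B(z')=\exp(\frac i2z^t\Delta_Bz')W_B(z+z')$, with $\Delta_B$ the
standard symplectic matrix. The vacuum vector satisfies
$\langle0|W_B(z)|0\rangle=e^{-|z|^2/4}$, and the vectors $W_B(z)|0\rangle$ span
a dense subspace. The same notation is used for system $A$, which may have a
different number of modes. A centered Gaussian channel is specified by a real
matrix $K$ and a real symmetric matrix $\mu$ through
\[
\Phi^*(W_B(z))=W_A(Kz)\,e^{-z^t\mu z/2},\qquad
\mu\geq\pm\tfrac i2\Delta_K,\qquad \Delta_K=\Delta_B-K^t\Delta_AK .
\]
The unitaries $V(z)=W_B(z)\otimes W_A(-Kz)^\top=\exp(iR_{BA}z)$ preserve
$\mathcal D$ and obey
\begin{equation}\label{ccr}
V(z)V(z')=\exp\left(\tfrac i2z^t\Delta_Kz'\right)V(z+z').
\end{equation}

We start from the same integral as \cite{H}. The Parseval identity for Weyl
operators \cite[Ch.~V]{book} states that, for trace-class $X,Y$,
\[
\Tr XY=(2\pi)^{-s}\int\Tr[XW_B(z)]\,\Tr[YW_B(-z)]\,dz ,
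\]
both factors being square integrable. Taking $X=|b'\rangle\langle b|$ and
$Y=\Phi(|\bar a\rangle\langle\bar a'|)$, we get the absolutely convergent
integral
\begin{equation}\label{int}
\Omega_\Phi(u;v)=(2\pi)^{-s}\int\langle u|V(z)|v\rangle\,e^{-z^t\mu z/2}\,dz,
\qquad u,v\in\mathcal D .
\end{equation}

\begin{proposition}\label{gauss}
The form $\Omega_\Phi$ is given by a bounded operator if and only if $\mu$ is
nondegenerate. In that case $\|\Omega_\Phi\|\leq(\det\mu)^{-1/2}$; otherwise
the form is not closable.
\end{proposition}

\textit{Proof.} For nondegenerate $\mu$ the bound follows, as in \cite{H}, by
putting $|\langle u|V(z)|v\rangle|\leq\|u\|\|v\|$ into (\ref{int}).

Now let $\mu y=0$ with a real $y\neq0$. The matrix $H=\mu+\frac i2\Delta_K$ is
positive semidefinite and $y^tHy=0$. So $Hy=0$, whence $\Delta_Ky=0$. Therefore
$V(z)V(ny)=V(z+ny)$, while the weight in (\ref{int}) is invariant under the
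shift by $ny$. Shifting the variable gives
\begin{equation}\label{shift}
\Omega_\Phi(u;V(ny)v)=\Omega_\Phi(u;v),\qquad u,v\in\mathcal D,\quad n=1,2,\dots
\end{equation}
On the other hand $W_B(ny)\to0$ weakly, since its matrix element between
$W_B(z)|0\rangle$ and $W_B(z')|0\rangle$ has modulus $e^{-|ny+z'-z|^2/4}$.
Testing on product vectors, we see that $V(ny)\to0$ weakly too. If
$\Omega_\Phi$ were bounded, letting $n\to\infty$ in (\ref{shift}) would give
$\Omega_\Phi=0$, contrary to (\ref{partial}). This proves the criterion.

For the last assertion choose $v\in\mathcal D$ with $\Omega_\Phi(v;v)>0$, and
put $v_n=\frac1n\sum_{k=1}^nV(ky)v$. Then
$\|v_n\|^2\leq\frac2n\sum_{k=0}^{n-1}|\langle v|V(ky)|v\rangle|\to0$. But
(\ref{shift}) gives $\Omega_\Phi(v_n-v_m;v_n-v_m)=0$ and
$\Omega_\Phi(v_n;v_n)=\Omega_\Phi(v;v)>0$, so the form is not closable.
$\square$

\section{Expressions for the Gaussian CJ operator}

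Let $\mu$ be nondegenerate, and put
\[
C=\tfrac i2\mu^{-1/2}\Delta_K\mu^{-1/2},\qquad N=|C| .
\]
The matrix $C$ is Hermitian and antisymmetric, so its spectrum is symmetric
about $0$. The matrix $N$ is real and $0\leq N\leq I$. Since
$\mu-\frac i2\Delta_K=\mu^{1/2}(I-C)\mu^{1/2}$, this matrix is nondegenerate
exactly when $\|N\|<1$, and has rank $s$ exactly when $N=I$. Below, functions
of $N$ are extended to the eigenvalue $0$ by continuity.

\begin{proposition}\label{explicit}
For every nondegenerate $\mu$,
\[
\|\Omega_\Phi\|=[\det\mu\,\det(I+N)]^{-1/2}.
\]
If $\|N\|<1$, then
\[
\Omega_\Phi=\frac{\exp(-R_{BA}\epsilon R_{BA}^t)}{\sqrt{\det(\mu-\frac i2\Delta_K)}},
\qquad
\epsilon=\tfrac12\,\mu^{-1/2}\,\frac{\operatorname{artanh}N}{N}\,\mu^{-1/2}.
\]
If $N=I$, then $\Omega_\Phi=(\det\Delta_K)^{-1/2}P_0$, where $P_0$ projects onto
the kernel of the positive operator $\frac12R_{BA}\mu^{-1}R_{BA}^t-sI$.
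\end{proposition}

The proof uses the composition law of Gaussian integrals of Weyl operators,
known from Howe's oscillator semigroup \cite{howe}, and the associated Mehler
formula. We derive both, allowing $\Delta_K$ to be degenerate.

\medskip
\textit{Proof.} Put $\tilde R=R_{BA}\mu^{-1/2}$ and $U(z)=\exp(i\tilde Rz)$.
For a positive definite matrix $m$ which is a function of $N$, define the
selfadjoint operator
\[
F(m)=\det(m+N)^{1/2}\,(2\pi)^{-s}\int U(z)\,e^{-z^tmz/2}\,dz .
\]
By (\ref{int}), $\Omega_\Phi=[\det\mu\det(I+N)]^{-1/2}F(I)$. By (\ref{ccr}),
$U(z)U(w-z)=e^{z^tCw}U(w)$, and completing the square gives
\[
(2\pi)^{-s}\int e^{z^tCw-z^tmz/2-(w-z)^tm'(w-z)/2}\,dz
=\det(m+m')^{-1/2}e^{-w^tm''w/2},
\]
where $m''=(mm'+N^2)(m+m')^{-1}$. Since $m''+N=(m+N)(m'+N)(m+m')^{-1}$, we obtain
\begin{equation}\label{law}
F(m)F(m')=F(m'').
\end{equation}

To find the norm, put $m_0=I$ and $m_{k+1}=(m_k^2+N^2)(2m_k)^{-1}$. Then
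$F(I)^{2^k}=F(m_k)$, and by induction $N\leq m_k\leq I$ and $m_k\geq2^{-k}I$.
For $u=|0\rangle\otimes\overline{|0\rangle}$ the function
$\langle u|U(z)|u\rangle$ is positive. Hence
\[
2^{-ks}c\leq\langle u|F(m_k)|u\rangle\leq\|F(I)\|^{2^k}
\leq\det(I+Nm_k^{-1})^{1/2}\leq2^s,
\]
where $c=(2\pi)^{-s}\int\langle u|U(z)|u\rangle e^{-|z|^2/2}dz>0$. Taking
$2^k$-th roots yields $\|F(I)\|=1$.

Next, let $h$ be a positive definite function of $N$, and put
$F_t=F(N\coth(tNh))$ for $t>0$. By (\ref{law}) and the addition formula for
$\coth$, these operators form a semigroup. Moreover,
\[
F_t=\det(I+\tanh(tNh))^{1/2}\;\mathsf E\,U(\xi_t),
\]
where $\xi_t$ is a centered Gaussian vector with covariance $th+O(t^3)$. In
particular $F_t\to I$ strongly as $t\to0$. Let $\mathcal S$ be the space of
vectors $v$ for which $z\mapsto U(z)v$ is smooth. A shift of the integration
variable shows that $\mathcal S$ contains the range of every $F_t$, so it is
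dense and invariant. For $v\in\mathcal S$, Taylor's formula for $U(z)v$, whose
remainder after the quadratic term is $O(|z|^3)$, gives
\[
F_tv=v-\tfrac t2\big(\tilde Rh\tilde R^t-\operatorname{tr}Nh\big)v+o(t).
\]
A dense invariant subspace of the domain of the generator of a strongly
continuous semigroup is a core \cite[Proposition II.1.7]{en}. Thus
$\tilde Rh\tilde R^t$ is essentially selfadjoint on $\mathcal S$, and
\[
F_t=\exp\big(-\tfrac t2(\tilde Rh\tilde R^t-\operatorname{tr}Nh)\big).
\]

If $\|N\|<1$, take $h=(\operatorname{artanh}N)/N$, so that $F_1=F(I)$. The
stated formula follows from
$e^{\operatorname{tr}Nh}=[\det(I+N)/\det(I-N)]^{1/2}$ and
$\det(I-N^2)=\det(I-C)^2$. If $N=I$, take $h=I$. Then $F_t\to F(I)$ in norm as
$t\to\infty$. By the spectral theorem $\frac12\tilde R\tilde R^t-sI\geq0$ and
$F(I)=P_0$. Finally, $|\det C|=1$ gives $\det\mu\det(2I)=\det\Delta_K$.
$\square$

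\medskip
For invertible $\Delta_K$ we have
$2\Delta_K^{-1}\mu=\mu^{-1/2}(iC^{-1})\mu^{1/2}$. This turns our formulas into
those of \cite[Proposition 2]{H}:
\begin{gather*}
\|\Omega_\Phi\|^{-2}=\det\Delta_K\det[\mathrm{abs}(\Delta_K^{-1}\mu)+I/2],\\
\epsilon=\operatorname{arccot}(2\Delta_K^{-1}\mu)\,\Delta_K^{-1}.
\end{gather*}
The factor $\frac12$ in the description of $P_0$ is absent from the statement
in the preprint \cite{H}, but it agrees with the one-mode example given there.
For $\Delta_K=0$ we get
$\Omega_\Phi=(\det\mu)^{-1/2}\exp(-\frac12R_{BA}\mu^{-1}R_{BA}^t)$, which is
Case~3 of \cite{H}.

\end{document}
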